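# Finite-time fluctuations for the totally asymmetric exclusion process with arbitrary particle and hole rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The totally asymmetric simple exclusion process (TASEP) is studied on a ring of $L$ sites, with an arbitrary rate attached to each particle and each hole. For step initial condition, we prove that the finite-time law of the current is the scaling function known for equal rates, up to an error bounded by one Lindeberg ratio of the rates. The relaxation time is obtained explicitly. When the holes are identical, a similar result holds for a tagged particle in the stationary state. For random rates with edge exponent $2<\theta<3$ at the jamming density, the scaling functions are unchanged but the dynamical exponent $3/2$ becomes $5/2-3/\theta$. We also compute the limit produced by finitely many slow particles at the jamming threshold.

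---

Universality is the claim that large-scale fluctuations retain only a few numbers from the microscopic dynamics. Quenched disorder is a severe test of this claim, since a small number of slow components can dominate a driven system.

For one-dimensional KPZ universality [1] in finite volume, fluctuations cross over to the steady state on the time scale $t\sim L^{3/2}$ [2]. Prolhac [3] computed this crossover for the current of the half-filled TASEP with stationary, flat and step initial conditions, and proposed that it is universal. Rigorous one-point limits are due to Baik and Liu [4] and to Liu [5]; see [6] for the relation between the two sets of formulas. Multi-point laws and general initial conditions were treated in [7–9]. Aggarwal, Corwin and Schmid [10] constructed the periodic directed landscape and extended the convergence to partially asymmetric hopping. In all these works the rates are translation invariant.

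TASEP with particle-dependent rates is a basic model of single-lane traffic. Its steady state has a jamming transition, in which a macroscopic gap opens ahead of the slowest particle [11,12]. On the infinite line the dynamics is solvable [13,14], and a few slow particles produce the Baik–Ben Arous–Péché transition [15]. In this letter we obtain the relaxation-scale fluctuations on the ring.

The ring has $N$ particles and $M=L-N$ holes. Particle $i$ overtakes hole $j$, when that hole is directly in front of it, at rate $a_i+b_j>0$. Labels are extended to $\mathbb Z$ with $a_{i+N}=a_i$ and $b_{j+M}=b_j$. Let $\lambda_i(t)$ be the label of the last hole passed by particle $i$, so that $\lambda_{i-1}\ge\lambda_i$ and $\lambda_{i-N}=\lambda_i+M$. Then $\lambda_i$ increases by one at rate $a_i+b_{\lambda_i+1}$ whenever $\lambda_i<\lambda_{i-1}$. The step initial condition is $\lambda_1=\dots=\lambda_N=0$. The events $\lambda_m(t)\ge n$ determine the law of the current through any bond.

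The rates are unchanged by the shift $a_i\to a_i+c$, $b_j\to b_j-c$. A unique shift makes all $a_i,b_j$ positive with $\sum_{i=1}^N a_i^{-1}=\sum_{j=1}^M b_j^{-1}$, and we fix it. Define

$$
\sigma^2=\sum_{i=1}^N a_i^{-2}+\sum_{j=1}^M b_j^{-2},\qquad \alpha_i=\frac1{\sigma a_i},\qquad \beta_j=\frac1{\sigma b_j},\qquad \delta=\max_{i,j}(\alpha_i,\beta_j).\tag{1}
$$

The Lindeberg ratio $\delta$ is small when no single particle or hole carries a finite part of $\sigma^2$. With $s_k=\sum_{i=1}^N\alpha_i^k$ and $s_k'=\sum_{j=1}^M\beta_j^k$, the relaxation time is

$$
T=\frac{\sigma s_1}{s_2's_3+s_2s_3'}.\tag{2}
$$

For $m,n\ge1$, the rescaled current, position and time are

$$
x=\frac t\sigma-\sum_{i=1}^m\alpha_i-\sum_{j=1}^n\beta_j,\qquad
\gamma=\sum_{i=1}^m\alpha_i^2-\sum_{j=1}^n\beta_j^2,\qquad
\tau=\sum_{i=1}^m\alpha_i^3+\sum_{j=1}^n\beta_j^3.\tag{3}
$$

Replacing $(m,n)$ by $(m-N,n+M)$ preserves both $x$ and the event $\lambda_m(t)\ge n$, and lowers $\gamma$ by $1$. Taking $\gamma$ bounded is therefore no restriction. For bounded $x$ and $\gamma$, one has $\tau=t/T+O(\delta)$.

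The rates enter the exact solution through two functions,

$$
\Psi(w)=\prod_{i=1}^N(1+\alpha_iw)\prod_{j=1}^M(1-\beta_jw),\qquad
f(w)=e^{tw/\sigma}\,\frac{\prod_{j=1}^n(1-\beta_jw)}{\prod_{i=1}^m(1+\alpha_iw)}.\tag{4}
$$

Since $|\Psi|\ge1$ on $i\mathbb R$, the Bethe equation $\Psi(w)=z$ with $|z|<1$ has $N$ roots $u$ in the left half-plane and $M$ roots $v$ in the right half-plane. Put

$$
\psi=\frac{\Psi'}{\Psi},\qquad \ell=\log\Big(1-\frac z\Psi\Big),\qquad h(w)=\int_{i\mathbb R}\frac{d\zeta}{2\pi i}\,\frac{\ell(\zeta)}{\zeta-w}.
$$

For step initial condition,

$$
P(\lambda_m(t)\ge n)=\oint\frac{dz}{2\pi iz}\,H(z),\qquad H=C\,D,\tag{5}
$$

where

$$
C=\exp\int_{i\mathbb R}\frac{dw}{2\pi i}\Big(\ell\,\frac{f'}f-h\,\ell'\Big),\qquad
D=\sum_{d\ge0}\frac1{d!^2}\sum_{\substack{u_1,\dots,u_d\\ v_1,\dots,v_d}}\det\Big(\frac1{u_i-v_j}\Big)^2\prod_{i=1}^d\frac{f(u_i)\,e^{2h(u_i)-2h(v_i)}}{f(v_i)\,\psi(u_i)\,\psi(v_i)}.\tag{6}
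$$

In $C$, $h$ is the boundary value from the left. The series $D$ is a sum over particle-hole excitations. The form of (5) and the route to it follow Baik and Liu [4,7]. To our knowledge, finite-size formulas for the inhomogeneous ring were first used by Liao [16], as a tool for the infinite line. The new results are the asymptotics below.

Let $H_\infty=C_\infty D_\infty$ be (6) evaluated with

$$
\Psi_\infty(w)=e^{-w^2/2},\qquad f_\infty(w)=e^{xw+\gamma w^2/2-\tau w^3/3}.\tag{7}
$$

Expanding $\ell$ in powers of $z$ and computing Gaussian integrals gives

$$
\log C_\infty=-\frac{x\operatorname{Li}_{3/2}(z)+\tau\operatorname{Li}_{5/2}(z)}{\sqrt{2\pi}}+\int_0^z\frac{\operatorname{Li}_{1/2}(y)^2}{2\pi y}\,dy .
$$

The step and stationary distributions of [3–5] are

$$
F_{\tau,\gamma}(x)=\oint\frac{dz}{2\pi iz}\,H_\infty,\qquad
F^{\rm st}_{\tau,\gamma}(x)=-\sqrt{2\pi}\,\partial_x\oint\frac{dz}{2\pi iz^2}\,H_\infty.\tag{8}
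$$

Our first result is a bound of Berry–Esseen type, uniform in the rates, the size and the density.

**Theorem 1.** *For each compact subset of $(0,\infty)\times\mathbb R^2$ there is a constant $K$ such that, for step initial condition and any $N$, $M$ and rates,*

$$
\big|P(\lambda_m(t)\ge n)-F_{\tau,\gamma}(x)\big|\le K\delta\tag{9}
$$

*whenever $(\tau,\gamma,x)$ lies in that subset.*

For unit rates at half filling, $\sigma=2\sqrt L$, $\delta=L^{-1/2}$ and $T=2L^{3/2}$. The choice $m=n$ gives $x=-(m-t/4)/(\sqrt L/2)$, which is the scaling of [3].

Our second result concerns identical holes, $b_j=b$. Particle $i$ then hops at rate $r_i=a_i+b$, and $b<\min r_i$ solves $\sum_i b/(r_i-b)=M$.

**Theorem 2.** *Let $X_t$ be the displacement of a given particle in the stationary state, and put $\tau=t/T$ and $\gamma=t/(\sigma^2b)$. For $(\tau,x)$ in a compact subset of $(0,\infty)\times\mathbb R$,*

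$$
\big|P(X_t\ge bt-\sigma b\,x)-F^{\rm st}_{\tau,\gamma}(x)\big|\le K\delta^{1/2},\tag{10}
$$

*with $K$ depending only on that subset.*

Both theorems hold for each realization of a random environment. Let the $r_i$ be independent and identically distributed on $[r_-,r_+]$, with $r_->0$ and $P(r_i<r_-+y)\sim{\rm const}\cdot y^\theta$ as $y\to0$, for some $\theta>2$. Jamming sets in when $M/N$ reaches $g_c=\mathbb E[r_-/(r_i-r_-)]$ [11,12]. If $M/N$ tends to a limit in $(0,g_c)$, then $\delta\asymp L^{-1/2}$ and $T\asymp L^{3/2}$. At the transition, $M=g_cN+O(\sqrt N)$, we find in probability

$$
\delta\asymp L^{1/\theta-1/2},\qquad
T\asymp\begin{cases}L^{3/2},&\theta>3,\\ L^{3/2}/\log L,&\theta=3,\\ L^{5/2-3/\theta},&2<\theta<3.\end{cases}\tag{11}
$$

Thus $\delta\to0$, and the KPZ scaling functions still describe the fluctuations. For $2<\theta<3$ they do so with a dynamical exponent that can take any value in $(1,3/2)$. The prefactor of $T$ then stays random: it is the inverse of a positive stable variable of index $\theta/3$.

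Some condition on $\delta$ is needed, as the Poisson law for $N=1$ shows. Our third result describes finitely many non-negligible rates. An example is a system of unit rates at density $\rho$ containing a few particles of rate $1-\rho+O(L^{-1/2})$, for which $T\asymp L$.

Consider a sequence of systems in which a fixed finite set of the $\alpha_i,\beta_j$, called slow, have positive limits, denoted by the same letters. Assume that:

- the other parameters tend to zero uniformly, and the sum of their squares tends to $\kappa>0$;
- $m/N$ and $n/M$ are bounded, and the slow parameters occur fixed numbers of times $m_i,n_j$ in $f$;
- $x$ converges, and $\gamma$ with its slow terms deleted converges to some $\gamma_0\notin\kappa\mathbb Z$.

With $E(y)=(1+y)e^{-y}$ and products taken over the slow parameters, set

$$
\Psi_*=e^{-\kappa w^2/2}\prod E(\alpha_iw)\prod E(-\beta_jw),\qquad
f_*=e^{xw+\gamma_0w^2/2}\,\frac{\prod E(-\beta_jw)^{n_j}}{\prod E(\alpha_iw)^{m_i}}.\tag{12}
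$$

**Theorem 3.** *For step initial condition, $P(\lambda_m(t)\ge n)$ converges to (5)–(6), evaluated with $\Psi_*$ and $f_*$ on $|z|=1/4$. The sums over roots in $D$ are to be read as*

$$
\sum_u\frac{\phi f_*}{\psi_*}=\sum_{k\in\mathbb Z}z^{-k}\int\frac{dw}{2\pi i}\,\phi f_*\Psi_*^k,\qquad
\sum_v\frac{\phi}{f_*\psi_*}=\sum_{k\in\mathbb Z}z^{-k}\int\frac{dw}{2\pi i}\,\frac{\phi\,\Psi_*^k}{f_*}.\tag{13}
$$

*The first integral runs upward along $\operatorname{Re}w=-\frac12$ if $\gamma_0>\kappa k$, and counterclockwise around the points $-1/\alpha_i$ otherwise. The second runs downward along $\operatorname{Re}w=\frac12$ if $\gamma_0<-\kappa k$, and counterclockwise around the points $1/\beta_j$ otherwise.*

This is a periodic counterpart of the transition in [15]. We do not claim that the limit has total mass one for every choice of parameters.

*Conclusions.* The step and stationary crossover functions of periodic TASEP persist under particle and hole disorder (particle disorder only, in the stationary case) as long as $\delta\to0$. The disorder acts only through explicit changes of scale, which can alter the dynamical exponent. The main tool is an inequality on the rays of angle $\pm3\pi/4$ that holds for each rate separately, so that no information on the location of the Bethe roots is needed.

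Our limits are one-point statements. Multi-point laws and general initial profiles, known for equal rates [7–10], are not obtained here. The determinant (S3) below holds for every initial state and could serve for that extension. Random rates with $\theta\le2$ at the jamming density are also left open.

---

## Supplemental material

The first section derives the finite-size formulas. The second proves Theorem 1. The third proves Theorems 2 and 3 and the estimates (11).

We choose the unit of time so that $\sigma=1$. A product $\prod_{j=n+1}^\lambda$ with $\lambda<n$ means $1/\prod_{j=\lambda+1}^n$. We write $A_i=\prod_{i'=1}^i(1+\alpha_{i'}w)$ and $B_j=\prod_{j'=1}^j(1-\beta_{j'}w)$, so that $\Psi=A_NB_M$ and $f=e^{tw}B_n/A_m$.

### I. Finite-size formulas from Bethe ansatz

For $\phi$ analytic away from the zeros of $\Psi$, let $\langle\phi\rangle=\sum_{\Psi(w)=z}\phi(w)/\psi(w)$. This is the sum of the residues of $z\phi/(\Psi-z)$ at the roots, so it is analytic in $z\ne0$. The change of variables $dz/z=\psi\,dw$ gives its Laurent series,

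$$
\langle\phi\rangle=\sum_{k\in\mathbb Z}z^{-k}\oint\frac{dw}{2\pi i}\,\phi\,\Psi^k,\tag{S1}
$$

where the contour surrounds all zeros of $\Psi$. For $0<|z|<1$, the same identity holds for the sum over the left roots alone, with a contour around the $-a_i$ only. In that case $\phi$ need only be defined in the left half-plane. The right roots are treated in the same way.

*Arbitrary initial state.* Let $\lambda$ be the initial state, and let $m,n$ be any integers. For $m-N<i,l\le m$, put

$$
R_i=e^{-t(w+a_i)}\prod_{j=n+1}^{\lambda_i}\frac{b_j-w}{b_j+a_i}\prod_{i'=i+1}^m(a_{i'}+w),\qquad S_l=\prod_{i'=l}^m\frac1{a_{i'}+w}.\tag{S2}
$$

We claim that

$$
P(\lambda_m(t)\ge n)=\oint\frac{dz}{2\pi iz}\,\det\big(\langle R_iS_l\rangle\big)_{i,l}.\tag{S3}
$$

Each row satisfies

$$
\partial_tR_i=-(w+a_i)R_i=(a_i+b_{\lambda_i+1})\big(R_i|_{\lambda_i\to\lambda_i+1}-R_i\big).
$$

If $\lambda_i=\lambda_{i-1}$, then $(w+a_i)R_i$ is proportional to $R_{i-1}$. For the first row, $i=m-N+1$, it is instead proportional to $\Psi R_m$, which equals $zR_m$ at the roots. Blocked particles therefore do not contribute to the time derivative of the determinant, and the right side of (S3) solves the backward equation.

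Now take $t=0$. Suppose first that $\lambda_m\ge n$. All $R_i$ and $S_l\Psi$ are then polynomials, so by (S1) the matrix has no negative powers of $z$. Its constant term $\oint R_iS_l\,dw/2\pi i$ vanishes for $l>i$ and equals $1$ for $l=i$. Hence the right side of (S3) is $1$.

Suppose next that $\lambda_m<n$. Since $\lambda_i\le\lambda_m+M$, the degree of $R_iS_l$ at infinity is at most $L-3$, so the matrix has no positive powers of $z$. Row $m$ of its constant term vanishes, because $R_mS_l$ has degree at most $-2$. Hence the right side is $0$.

Both sides of (S3) are entire in $t$, and each state has at most $N$ successors. The backward equation and the initial value therefore fix all Taylor coefficients, which proves (S3).

*Step initial state.* Write $H_{m,n}(z)$ for the determinant in (S3). Periodicity of the labels gives $H_{m,n}=H_{m-N,n+M}$.

Up to a constant, $R_i=B_{\lambda_i}/(fA_i)$, and lowering $i$ by $N$ multiplies this by $\Psi$. Up to constants and powers of $z$, the rows can thus be replaced by $1/(fA_i)$ with $1\le i\le N$. These span the polynomials of degree less than $N$ divided by $fA_N$. The $S_l$ span the same polynomials divided by $A_N$. For generic $z$ the roots are simple, and the Cauchy–Binet formula gives

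$$
H_{m,n}={\rm const}\cdot z^{e}\sum_{W}\Delta(W)^2\prod_{w\in W}\frac1{fA_N^2\psi}(w).\tag{S4}
$$

Here $e$ is an integer, $W$ runs over the sets of $N$ roots, and $\Delta$ is the Vandermonde determinant.

Let $C$ be the term in which $W$ is the set of left roots. It equals the determinant (S3) with all sums restricted to left roots. By (S1), that matrix has no negative powers of $z$, and its constant term is triangular with unit diagonal. So $C$ is analytic at $z=0$ and $C(0)=1$.

Introduce

$$
Q_L=\frac{\prod_u(w-u)}{\prod_{i=1}^N(w+a_i)},\qquad Q_R=\frac{\prod_v(w-v)}{\prod_{j=1}^M(w-b_j)},\qquad Q_LQ_R=1-\frac z\Psi .
$$

Cauchy's formula gives $Q_R=e^{h}$ in the left half-plane and $Q_L=e^{-h}$ in the right half-plane. The factorization also gives

$$
Q_L'(u)Q_R(u)=\psi(u),\qquad \prod_u(a_i+u)\propto\frac z{Q_R(-a_i)},\qquad\prod_u(b_j-u)\propto Q_L(b_j),
$$

with constants independent of $z$. By the first identity, $C\propto z^e\prod_u(fA_NQ_R)^{-1}(u)$. The other two, together with $C(0)=1$, then yield

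$$
\log C=-t\Big(\sum_uu+\sum_{i=1}^Na_i\Big)-\sum_{i=1}^mh(-a_i)+\sum_{j=1}^nh(b_j)-\Big(\sum_uh(u)-\sum_{i=1}^Nh(-a_i)\Big).
$$

The expansion of $Q_L$ at infinity shows that the first bracket is $-\int\ell\,dw/2\pi i$. The first three terms thus add up to $\int\ell\,(f'/f)\,dw/2\pi i$. The last bracket is $\int h\ell'\,dw/2\pi i$ by the argument principle. This proves the formula for $C$ in (6).

Any other $W$ is obtained by replacing $d$ left roots $u_i$ by $d$ right roots $v_i$. Let $\Pi(w)=\prod_u(w-u)$. By the Cauchy determinant formula, the replacement multiplies $\Delta^2$ by

$$
\det\Big(\frac1{u_i-v_j}\Big)^2\prod_{i=1}^d\frac{\Pi(v_i)^2}{\Pi'(u_i)^2}.
$$

Since $\Pi(v)\propto A_NQ_L(v)$ and $\Pi'(u)\propto A_N\psi/Q_R(u)$ with the same constant, we obtain $H_{m,n}=CD$. This proves (5).

*Stationary state.* Let the holes be identical, tag particle $N$, and take $m=N$, $\lambda_N=0$ and $\lambda_0=M$. The stationary weight is proportional to $\prod_ir_i^{\lambda_i-\lambda_{i-1}}$ [11,12]. Put $\xi=b-w$, so that $a_i+w=r_i-\xi$.

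Absorb the weight into the rows and remove the factors that do not depend on $\lambda$. Row $i<N$ becomes $(\xi/r_{i+1})^{\lambda_i}\prod_{i'>i}(r_{i'}-\xi)$, and row $N$ becomes $1$.

Sum successively over $\lambda_1,\dots,\lambda_{N-1}$, with $\lambda_{i+1}\le\lambda_i\le M$. Each sum is geometric, and its lower boundary term is proportional to the next row. Up to a constant, the rows are left as $\xi^{M+1},\dots,\xi^{M+N-1}$ and $1$. At the roots, $1$ is proportional to $z^{-1}\xi^M\prod_i(r_i-\xi)$.

The minor on a set $W$ is therefore a constant times

$$
z^{-1}\,\Delta(W)\prod_W\xi^M\,\Big(1-\frac{\prod_W\xi}{\prod_ir_i}\Big).
$$

Comparing with the minors for the step state gives

$$
P(X_t\ge n)=\mathcal N\,[J(n)-J(n-1)],\qquad J(n)=\oint\frac{dz}{2\pi iz^2}\,H_{N,n-M}(z),\tag{S5}
$$

with $\mathcal N$ independent of $n$ and $t$.

To find $\mathcal N$, take $t=n=0$, where the probability is $1$. For $H_{N,-M}$ and $H_{N,-M-1}$, the functions $R_iS_l/\Psi$ have no pole at $b$. By (S1), the right roots then contribute $O(z^2)$, so $H=C+O(z^2)$. The term of order $z$ in (6) gives

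$$
\frac1{\mathcal N}=\int_{i\mathbb R}\frac{dw}{2\pi i}\,\frac{\beta}{(1-\beta w)\Psi(w)},\qquad\beta=\frac1b.\tag{S6}
$$

### II. Asymptotics for small Lindeberg ratio

We prove that

$$
\sup_{|z|=1/4}|H-H_\infty|=O(\delta),\tag{S7}
$$

which implies Theorem 1. We may assume that $\delta$ is small. All constants, including $K$ and $c>0$, depend only on the compact set.

Since $s_1=s_1'$ and $s_2+s_2'=1$, Taylor expansion gives

$$
\log\frac{\Psi}{\Psi_\infty}=O(\delta|w|^3),\qquad\log\frac f{f_\infty}=O(\delta|w|^4),\qquad|w|\le\frac1{2\delta}.\tag{S8}
$$

We use (S8) together with $|e^A-e^B|\le|A-B|(|e^A|+|e^B|)$. For $|w|>1/(2\delta)$ the resulting inequalities are trivially true, because $\delta|w|>1/2$.

*The factor $C$.* In the strip $|\operatorname{Re}w|\le\frac12$,

$$
|\Psi|\ge\max\big(\tfrac12,\,c(1+|w|)^8\big),\qquad\psi=-w+O(\delta|w|^2),\qquad\frac{f'}f=x+\gamma w-\tau w^2+O(\delta|w|^3).\tag{S9}
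$$

The last two estimates follow from $\alpha/(1+\alpha w)=\alpha-\alpha^2w+\alpha^3w^2/(1+\alpha w)$. For the first, $\log\Psi\ge-w^2$ on $[-\frac12,\frac12]$, and every factor of $\Psi$ grows in modulus with $|\operatorname{Im}w|$. Concavity of the logarithm quantifies this growth:

$$
\prod_i(1+c_i^2y^2)\ge(1+\delta^2y^2)^{1/\delta^2}\quad\text{if }0<c_i\le\delta\text{ and }\sum_ic_i^2\ge1.\tag{S10}
$$

It follows that in the strip $\ell=O((1+|w|)^{-8})$ and $\ell-\ell_\infty=O(\delta(1+|w|)^{-5})$. Hence $h=O(1)$ and $h-h_\infty=O(\delta)$ on $|\operatorname{Re}w|\ge\frac12$. Move the integral of $h\ell'$ to $\operatorname{Re}w=-\frac12$ and use $\ell'=z\psi/(\Psi-z)$. This gives $C=C_\infty+O(\delta)$ and $C=O(1)$.

*Sums over roots as sums over windings.* Let $\phi$ be analytic in the left half-plane and bounded on $\operatorname{Re}w\le-\frac12$. Put

$$
f_k=f\Psi^k=e^{tw}\frac{B_{n+kM}}{A_{m-kN}},\qquad p=\lfloor m/N\rfloor,\qquad q=\lfloor n/M\rfloor.
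$$

For $k>p$, $f_k$ has no poles. So (S1) gives

$$
\sum_u\frac{\phi f}\psi=\sum_{k\le p}z^{-k}\oint\frac{dw}{2\pi i}\,\phi f_k.\tag{S11}
$$

Since $\tau$ is bounded below and $\gamma$ is bounded, both $\sum_{i\le m}\alpha_i^2$ and $\sum_{j\le n}\beta_j^2$ are at least $c/\delta$. One period contributes at most $1$ to either sum, so $p,q\ge c/\delta-1$. Also $t\ge x+\tau/\delta^2>0$, so the contours in (S11) can be opened toward $\operatorname{Re}w=-\infty$.

*The ray inequality.* Let $w=w_0+\omega e^{\pm3\pi i/4}$, with $\omega\ge0$ and $w_0$ real, $|w_0|\delta\le\frac12$. For $-q\le k\le p$,

$$
|f_k(w)|\le|f_k(w_0)|\exp\Big(-\frac\omega{\sqrt2}\,\frac{f_k'}{f_k}(w_0)-\frac{c\,\tau_k\,\omega^3}{(1+\delta\omega)^2}\Big),\tag{S12}
$$

where $\tau_k\ge0$ is $\tau$ computed at $(m-kN,n+kM)$.

To prove this, write $1+\alpha w=(1+\alpha w_0)(1+ye^{\pm3\pi i/4})$ with $y=\omega\alpha/(1+\alpha w_0)$. Treat $1-\beta w$ in the same way. A direct computation gives

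$$
\frac d{dy}\Big(\log|1\pm ye^{3\pi i/4}|\pm\frac y{\sqrt2}\Big)=\pm\frac{y^2}{\sqrt2\,(1\mp\sqrt2y+y^2)}.
$$

So the log-modulus of each denominator factor of $f_k$ lies above its linear approximation, and that of each numerator factor lies below. Each margin is at least $y^3/(3\sqrt2(1+y)^2)$. Summing over the factors proves (S12).

*Choice of contours.* We use three contours, all oriented upward.

1. For $0\le k\le p$, use $\Gamma_+$, the two rays with $w_0=-3$.
2. For $-q\le k<0$, use $\Gamma_-$, the segment from $-\frac12-\frac32i$ to $-\frac12+\frac32i$ continued by the rays with $w_0=1$.
3. For $k<-q$, use the line $\operatorname{Re}w=-\frac12$.

In the first two cases, $(f_k'/f_k)(w_0)=(f'/f)(w_0)+k\psi(w_0)\ge|k|/2-K$. If $|k|$ exceeds a fixed constant, the linear term in (S12) already gives the decay $e^{-\omega}$. For the remaining $k$, we have $\tau_k\ge\tau-|k|\delta\ge\tau/2$, and the cubic term gives the decay $Ke^{-\omega}$.

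Moreover $|\Psi(-3)|\le\frac18$, while $|\Psi|\ge\frac12$ at $w=1$ and on the segment. Therefore, for $|z|=\frac14$,

$$
|z^{-k}f_k(w)|\le K\,2^{-|k|}e^{-|w|}\qquad\text{on }\Gamma_\pm.\tag{S13}
$$

In the third case, all polynomial factors of $f_k$ are in the denominator. Applying (S10) to $A_m$ gives $|z^{-k}f_k|\le K2^{-|k|}(1+|w|)^{-8}$ on the line.

Thus (S11) equals $\int\phi\,d\mu$, where $\mu$ is a complex measure on $\operatorname{Re}w\le-\frac12$ of total variation $O(1)$.

*The limiting measure.* Define $\mu_\infty$ in the same way from $f_\infty\Psi_\infty^k$, using $\Gamma_+$ for all $k\ge0$ and $\Gamma_-$ for all $k<0$. It also satisfies (S13). Indeed, $f_\infty$ has cubic exponential decay on both contours, $|\Psi_\infty|\le\frac18$ on $\Gamma_+$, and $|\Psi_\infty|\ge\frac12$ on $\Gamma_-$.

By (S8), for $-q\le k\le p$ the two densities differ by at most $K\delta(1+|k|)(1+|w|)^42^{-|k|}e^{-|w|}$. The other values of $k$ contribute $O(2^{-c/\delta})$. Hence $\|\mu-\mu_\infty\|=O(\delta)$.

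Summing the two geometric series gives

$$
\int\phi\,d\mu_\infty=\Big(\int_{\Gamma_-}-\int_{\Gamma_+}\Big)\frac{dw}{2\pi i}\,\frac{z\,\phi f_\infty}{\Psi_\infty-z}=\sum_u\frac{\phi f_\infty}{\psi_\infty}.
$$

The last equality is the residue theorem. All left roots of $\Psi_\infty=z$ lie between the two contours, and $f_\infty$ decays superexponentially in that region.

*The factor $D$.* The substitution $w\to-w$, $f\to1/f$ exchanges particles and holes. It gives corresponding measures $\mu',\mu_\infty'$ for the right roots, supported on $\operatorname{Re}w\ge\frac12$.

The term of order $d$ in $D$ is now the integral of

$$
\frac1{d!^2}\det\Big(\frac1{u_i-v_j}\Big)^2\prod_ie^{2h(u_i)-2h(v_i)}
$$

against $\mu^{\otimes d}\otimes\mu'^{\otimes d}$. Since $|u_i-v_j|\ge1$, Hadamard's inequality bounds this term by $K^dd^d/d!^2$. Replacing $h,\mu,\mu'$ by their limits, one factor at a time, changes it by at most $\delta K^dd^{d+1}/d!^2$. Both bounds are summable, which proves (S7). ∎

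The same representation shows that $H_\infty$ is smooth in $(\tau,\gamma,x)$. By (6), it is even in $\gamma$ and has period $1$.

### III. Stationary state, slow particles and random rates

*The time scale.* Let $P=m/N+n/M$. If $\gamma$ is bounded, then $m/N=Ps_2'+O(1)$ and $n/M=Ps_2+O(1)$. Since $s_3,s_3'\le\delta$,

$$
\tau=P(s_2's_3+s_2s_3')+O(\delta).
$$

Also $t=x+(P+O(1))s_1$, with $s_1\ge1/\sqrt2$. Hence $\tau=t/T+O(\delta)$ for bounded $x$.

*Proof of Theorem 2.* Let $p=\lfloor t\beta\rfloor$, and consider those $n$ for which $x=t-n\beta$ is bounded. We use $H_{N,n-M}=H_{pN,n-pM}$.

For the pair $(pN,n-pM)$, the first parameter in (3) is $x$. The second is $p-n\beta^2=p-t\beta+O(\delta)$, which is bounded and equals $-\gamma+O(\delta)$ modulo $1$. Both indices are positive. Indeed, $s_2's_3+s_2s_3'\le2\delta s_2s_2'$ and $t/T\ge c$ imply that $Ps_2$ and $Ps_2'$ are at least $c/\delta$. The third parameter is then $t/T+O(\delta)$.

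By (S7),

$$
J(n)=J_\infty(t-n\beta)+O(\delta),\qquad J_\infty(x)=\oint\frac{dz}{2\pi iz^2}\,H_\infty.
$$

By (S6) and (S9), $\mathcal N=\sqrt{2\pi}\,\beta^{-1}(1+O(\delta))$.

Average (S5) over $\lceil\delta^{1/2}/\beta\rceil$ consecutive values of $n$, on either side of the threshold in (10). The sums telescope, and both averages equal $-\sqrt{2\pi}J_\infty'(x)+O(\delta^{1/2})$. Since $P(X_t\ge n)$ is monotone in $n$, it lies between them. ∎

*Proof of Theorem 3.* The functions $\Psi$ and $f$ converge to (12), locally uniformly away from the poles. In the strip $|\operatorname{Re}w|\le\frac12$, the lower bound on $|\Psi|$ in (S9) still holds because $\kappa>0$. Also $\psi=O(1+|w|)$ and $f'/f=O(1+|w|^2)$ there. Dominated convergence gives the limits of $h$ and $C$.

Pass to a subsequence on which $p$ and $q$ are constant. In (S11), the terms with $k<-q$ have all polynomial factors in the denominator, and $\gamma_0-\kappa k>0$ for them. They are dominated on the line $\operatorname{Re}w=-\frac12$ as in Section II.

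For each of the finitely many remaining $k$, split off the slow factors $E(\cdot)^{\pm1}$. Apply (S12) to the rest, with $w_0=\Lambda\operatorname{sgn}(\gamma_0-\kappa k)$. The logarithmic derivative of the rest at $w_0$ tends to $x+|\gamma_0-\kappa k|\Lambda$. Away from the real axis, the slow factors are $O(e^{K|w|})$ with $K$ independent of $\Lambda$. For a large fixed $\Lambda$, $f_k$ therefore decays exponentially on the rays, uniformly along the sequence.

Join the distant parts of the rays by a fixed bounded arc in $\operatorname{Re}w\le-\frac12$ that crosses the real axis only at $-\frac12$. Dominated convergence gives convergence of $\mu$ in total variation, and likewise of $\mu'$. The Hadamard bound then gives convergence of $D$.

The limiting integrand contains the factor $e^{(\gamma_0-\kappa k)w^2/2}$. If $\gamma_0>\kappa k$, the contour can be straightened to the vertical line. If $\gamma_0<\kappa k$, it can be closed on the left around the slow poles, and the integral vanishes for $k>p$. This gives (13), and the limit does not depend on the subsequence. ∎

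*Proof of (11).* We return to the original time unit. The parameter $b$ solves $G(b)=M$, where $G(b)=\sum_ib/(r_i-b)$ increases from $0$ to $\infty$ on $(0,\min r_i)$.

If $M/N$ has a limit in $(0,g_c)$, the law of large numbers keeps $b$ away from $0$ and $r_-$. All the $a_i$ are then of order one, so $\delta\asymp L^{-1/2}$ and $T\asymp L^{3/2}$.

At the transition, $\theta>2$ makes the variance of $r_-/(r_i-r_-)$ finite, so $G(r_-)=M+O(\sqrt N)$ in probability. Since $G'\ge N/r_+$, it follows that $b-r_-=O(N^{-1/2})$. On the other hand, $\min_i(r_i-r_-)\asymp N^{-1/\theta}\gg N^{-1/2}$. Hence $a_i=(r_i-r_-)(1+o(1))$ uniformly in $i$.

The sums $\sum a_i^{-1}$ and $\sum a_i^{-2}$, divided by $N$, therefore converge to positive constants. This gives

$$
\delta\asymp N^{1/\theta-1/2},\qquad T\asymp\frac{N^{5/2}}{\sum_ia_i^{-3}}.
$$

The variables $(r_i-r_-)^{-3}$ have tail index $\theta/3$. Their sum is of order $N$ for $\theta>3$, and of order $N\log N$ for $\theta=3$. For $\theta<3$, the sum divided by $N^{3/\theta}$ converges in law to a positive stable variable of index $\theta/3$. ∎
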